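\documentclass[11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\DeclareMathOperator{\Nm}{Nm}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\p}{\mathfrak{p}}

\title[Uniform bounds on dynamical Zsigmondy sets]{A short proof of Looper's uniform bound on dynamical Zsigmondy sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary deduction of Looper's uniform bound for the Zsigmondy sets of unicritical polynomials from the $abc$-Conjecture and, in degree $2$, the Height Uniformity Conjecture. The quadratic case is obtained over every number field. We amend the statement in two places: the polynomial $x^2+4x$ has to be excluded, and for cubics fixing $0$ we use the $abc$-Conjecture over the field obtained by adjoining $\sqrt{-3}$.
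\end{abstract}

\maketitle

\section{Introduction}

Fix a number field $K$ with ring of integers $\OK$, and write $f^n$ for the $n$-th iterate of a polynomial $f\in K[x]$. Given $\alpha\in K$ and $n\ge2$ with $f^n(\alpha)\ne0$, a \textit{primitive prime divisor} of $f^n(\alpha)$ is a prime $\p$ of $\OK$ at which $f^n(\alpha)$ has positive valuation, while no nonzero term $f^m(\alpha)$ with $1\le m<n$ does. Its \textit{multiplicity} is $v_\p(f^n(\alpha))$. The indices $n$ without a primitive prime divisor make up the \textit{Zsigmondy set} of the orbit. We call $\alpha$ \textit{wandering} if its forward orbit is infinite.

For a single wandering orbit, Gratton, Nguyen and Tucker \cite{GNT} deduced from the $abc$-Conjecture that all but finitely many terms have a primitive prime divisor of multiplicity $1$, unless $f$ is dynamically ramified. Krieger \cite{Krieger} gave an unconditional uniform bound for the size of the Zsigmondy set of an infinite critical orbit of $x^d+c$ over $\Q$. Looper \cite[Theorem 1.1]{Looper} then gave a conditional bound that is uniform in $\alpha$ and over the family
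\[P_d=\{f(x)=(x-\gamma)^d+c\in K[x] : c-\gamma\in\OK,\ c\ne0\}.\]
It depends on $f$ only through the ratio of logarithmic Weil heights
\[\nu(f)=\frac{h(\gamma)}{\max\{1,h(c-\gamma)\}}.\]
The purpose of this note is to give a simpler proof of Looper's theorem, in the following form.

\begin{thm}\label{thm:main}
Let $K$ be any number field, and let $d\ge2$. Assume the $abc$-Conjecture for $K$ (Conjecture \ref{conj:abc}) and, if $d=2$, the Height Uniformity Conjecture for $K$ (Conjecture \ref{conj:htunif}). For each $D_1>1/\log d$ there is a constant $D_2=D_2(d,K,D_1)>0$ with the following property. If $f\in P_d$ and $\alpha\in K$ is wandering, then $f^n(\alpha)$ has a primitive prime divisor of multiplicity $1$ for every
\[n>D_1\log^+\nu(f)+D_2,\]
provided that
\begin{enumerate}
\item[(a)] $f(x)\ne x^2+4x$, and
\item[(b)] if $d=3$ and $f(0)=0$, then the $abc$-Conjecture holds for $K(\sqrt{-3})$.
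\end{enumerate}
\end{thm}

For $f(x)=x^d+c$ with $0\ne c\in\OK$, both provisos are automatic and $\nu(f)=0$, so the bound depends on $d$ and $K$ alone.

In \cite{Looper}, the case $d=2$ is restricted to $\Q$ and imaginary quadratic fields, and $D_1$ is unspecified in the statement. The threshold $1/\log d$ cannot be lowered (see \S\ref{section:main}). On the other hand, (a) and (b) do not appear in \cite{Looper}. Both concern maps for which $0$ is periodic, and the argument given there does not cover such maps: the proof of \cite[Proposition 4.3]{Looper} bounds the primes dividing $f^k(0)$ by means of $h(f^k(0))$, which requires $f^k(0)\neq0$.

Proviso (a) is necessary. The map $f(x)=x^2+4x=(x+2)^2-4$ lies in $P_2$, the point $\alpha=1$ is wandering, and
\[f^n(1)=f^{n-1}(1)\,\bigl(f^{n-2}(1)+2\bigr)^2\qquad(n\ge2).\]
Every primitive prime divisor in this orbit therefore has even multiplicity.

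Proviso (b) is the one place where we fall short of the rest of the original statement. For the maps $(x-\gamma)^3+\gamma^3$ over a field $K$ not containing $\sqrt{-3}$, we prove the full conclusion, but we do not know how to obtain it from the $abc$-Conjecture for $K$ alone. The distinction disappears if that conjecture is granted for all number fields. (A recent proof in that generality, due to OpenAI, is invoked in \cite[\S5]{BB}. We have not examined it and do not use it.)

We keep Looper's two Diophantine ideas, which are to apply the $abc$-Conjecture to the sum $(x-\gamma)^d+c$, and to apply height uniformity to a quadratic twist of a hyperelliptic curve defined by an iterate. The estimate for non-primitive primes, and the passage to a non-periodic preimage of $0$, come from \cite[\S5]{GNT}. The simplifications are as follows.
\begin{itemize}
\item The growth of heights along orbits comes from a pigeonhole argument at one complex embedding (Lemma \ref{lem:growth}). This replaces canonical heights and the appeal to Ingram's theorem \cite{Ingram}.
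\item We work along a sequence of putative counterexamples, where the coefficients of $f$ behave like the moving targets of Diophantine approximation \cite{Vojta}. All error terms are then handled by Lemma \ref{lem:small}, and no thresholds have to be tracked.
\item One inequality (Proposition \ref{prop:abc}) controls the primes of multiplicity $1$ and those of multiplicity at least $3$ together. Combined with Minkowski's theorem, it replaces the $S$-unit decomposition, Lenstra's bound for $S$-unit generators, and the case analysis in \cite[\S5]{Looper}.
\end{itemize}
Besides the two conjectures, we use only the basic properties of the Weil height and the theorems of Northcott and Minkowski. We do not revisit the application to arboreal Galois representations given in \cite{Looper}.

\section{Preliminaries}

Put $q=[K:\Q]$, and let $\Nm$ denote the absolute norm of a fractional ideal. For a prime $\p$ of $\OK$ let $N_\p=q^{-1}\log\Nm(\p)$, and for a finite set $T$ of primes let $N(T)=\sum_{\p\in T}N_\p$. We say that $\p$ \textit{divides} $a\in K^*$ if $v_\p(a)>0$, and we write
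\[Y(a)=\{\p: v_\p(a)>0\},\qquad Y_1(a)=\{\p: v_\p(a)=1\},\qquad Y_{3+}(a)=\{\p: v_\p(a)\ge3\}.\]
The absolute logarithmic height of $a\in K$ is
\[h(a)=\sum_\p\max\{0,-v_\p(a)\}N_\p+\frac1q\sum_{\sigma:K\hookrightarrow\C}\log^+|\sigma(a)|.\]
For algebraic numbers $x,y$ and $m\ge1$ we have
\[h(x\pm y)\le h(x)+h(y)+\log2,\qquad h(xy)\le h(x)+h(y),\qquad h(x^m)=mh(x),\]
and $h(1/x)=h(x)$ if $x\ne0$. In particular, for $a\in K^*$,
\begin{equation}\label{eqn:divisors}
N(Y(a))\le\sum_{\p\in Y(a)}v_\p(a)N_\p\le h(a).
\end{equation}
Northcott's theorem says that $K$ has only finitely many elements of height below any given bound.

We use Minkowski's theorem in the following form \cite[Chapter I, Theorem 5.3]{Neukirch}, extended to fractional ideals by scaling. There is a constant $C_K\ge1$ such that, for every nonzero fractional ideal $\mathfrak c$ and all positive reals $t_\sigma=t_{\bar\sigma}$ with $\prod_\sigma t_\sigma=\Nm(\mathfrak c)$, some nonzero $y\in\mathfrak c$ satisfies $|\sigma(y)|\le C_Kt_\sigma$ for all $\sigma:K\hookrightarrow\C$. The next lemma is a standard consequence.

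\begin{lem}\label{lem:square}
For every $a\in K^*$ there is a $y\in K^*$ such that
\[h(ay^2)\le N(\{\p: v_\p(a)\textup{ is odd}\})+2\log C_K.\]
\end{lem}

\begin{proof}
Write $(a)=\mathfrak a\mathfrak c^{-2}$, where $\mathfrak a$ is the product of the primes at which $a$ has odd valuation. Apply Minkowski's theorem to $\mathfrak c$ with $t_\sigma^2=\Nm(\mathfrak a)^{1/q}/|\sigma(a)|$. Then $ay^2\in\mathfrak a$ is an algebraic integer whose conjugates all have absolute value at most $C_K^2\Nm(\mathfrak a)^{1/q}$.
\end{proof}

\section{Height growth for unicritical polynomials}

Given $f(x)=(x-\gamma)^d+c\in P_d$ and a wandering point $\alpha\in K$, we write throughout
\[b=c-\gamma,\qquad g(x)=x^d+b,\qquad H=1+h(b),\]
\[a_m=f^m(\alpha),\qquad x_m=a_m-\gamma,\qquad h_m=h(x_m)\qquad(m\ge0).\]
Thus $b\in\OK$, the $x_m$ are distinct, and $x_{m+1}=g(x_m)$. Every algebraic number $x$ satisfies
\begin{equation}\label{eqn:step}
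|h(g(x))-dh(x)|\le H.
\end{equation}
As $d\ge2$, this gives $h(g(x))-H\ge d(h(x)-H)$, and hence
\begin{equation}\label{eqn:iterate}
h(g^j(x))-H\ge d^j\,(h(x)-H)\qquad(j\ge0).
\end{equation}
So an orbit grows exponentially in height once it reaches height $2H$. We show that this happens in bounded time.

\begin{lem}\label{lem:growth}
There is an integer $M=M(d,K)$ such that $h_n\ge d^{n-M}H$ for all $n\ge M$.
\end{lem}

\begin{proof}
Put $L=60q$, and choose $M$ larger than both $(4d)^L+L$ and the number of elements of $K$ of height less than $8$. By \eqref{eqn:iterate}, it suffices to find $m\le M$ with $h_m\ge2H$. Suppose instead that $h_0,\dots,h_M<2H$. The choice of $M$ forces $2H>8$, that is, $h(b)>3$. Since $b$ is integral, we may embed $K$ in $\C$ so that $B=|b|\ge e^{h(b)}>8$.

If $|x|^d\le B/2$, then $|g(x)|\ge B/2$. If $|x|\ge B/2$, then $|g(x)|\ge B^2/4-B\ge B/2$. It follows that $|x_m|^d\le B/2$ for at most one index $m$.

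Cut $\C$ into $4d$ sectors of angle $\pi/(2d)$ at the origin, and assign $0$ to any one of them. Let $x\ne y$ be points of the orbit $(x_m)$ in the same sector, with $|x|\le|y|$. Then $|y|^d>B/2$, and with $t=x/y$ the numbers $t,\dots,t^{d-1}$ have nonnegative real part. Therefore
\begin{equation}\label{eqn:expand}
\left|\frac{g(x)-g(y)}{x-y}\right|=|y|^{d-1}\,|1+t+\dots+t^{d-1}|\ge|y|^{d-1}\ge(B/2)^{1/2}\ge B^{1/3}.
\end{equation}

By the pigeonhole principle, there are $0\le i<j\le(4d)^L$ such that $x_{i+l}$ and $x_{j+l}$ lie in the same sector for each $0\le l<L$. Put $w=(x_{i+L}-x_{j+L})/(x_i-x_j)$. Applying \eqref{eqn:expand} $L$ times gives $|w|\ge B^{20q}$, and so
\[20h(b)\le q^{-1}\log|w|\le h(w)\le 8H+2\log2<10H.\]
This is impossible, because $H<2h(b)$.
\end{proof}

\begin{rmk}
Lemma \ref{lem:growth} amounts to the case of an integral parameter in Ingram's lower bound for the canonical height \cite[Theorem 1]{Ingram}. Ingram also plays a pigeonhole argument against the fact that distinct numbers of small height cannot be very close. He does so with local canonical heights at all archimedean places at once. Following the sectors for $L$ steps, as in the classical coding of a Cantor Julia set, makes one place enough. A non-archimedean analogue of \eqref{eqn:expand} appears in \cite[\S2.1]{Zhang}.
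\end{rmk}

\begin{definition*}
Consider a sequence of triples $(f,\alpha,n)$, with $f\in P_d$, $\alpha\in K$ wandering, and $n\ge1$. Here $d$ and $K$ are fixed, and we suppress the index of the sequence. The sequence is \textit{divergent} if
\[\frac{d^n}{n(1+\nu(f))}\longrightarrow\infty.\]
An algebraic number depending on the triple is \textit{small} if its height is $o(h_n)$ along the sequence. A set $T$ of primes depending on the triple is \textit{negligible} if $N(T)=o(h_n)$.
\end{definition*}

\begin{lem}\label{lem:small}
Along a divergent sequence, $n\to\infty$, and the following hold.
\begin{enumerate}
\item[(i)] $n(H+h(\gamma))=o(h_n)$. In particular, $h_n\to\infty$.
\item[(ii)] The numbers $b$, $\gamma$, $c$ and $\alpha$ are small.
\item[(iii)] $h_{n-k}=d^{-k}h_n+o(h_n)$ for each fixed $k\ge0$.
\end{enumerate}
\end{lem}

\begin{proof}
Clearly $n\to\infty$. Since $h(\gamma)\le\nu(f)H$, Lemma \ref{lem:growth} gives, for $n\ge M$,
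\[n(H+h(\gamma))\le n(1+\nu(f))\,d^{M-n}h_n=o(h_n).\]
This proves (i), and shows that $b$, $\gamma$ and $c=b+\gamma$ are small. By \eqref{eqn:iterate} we have $h_0\le H+d^{-n}h_n$, so $\alpha=x_0+\gamma$ is small. Part (iii) follows from \eqref{eqn:step} and (i).
\end{proof}

We will use the following consequences of the height inequalities without comment. Sums and products of boundedly many small numbers are small. Adding a small number, or multiplying or dividing by a nonzero one, changes a height by $o(h_n)$. A nonzero small element of $K$ is a unit outside a negligible set of primes.

In \S\ref{section:abc} and \S\ref{section:quadratic} we fix a divergent sequence, and discard finitely many of its terms whenever convenient. Let $S$ be the set of primes at which $\alpha$ or $\gamma$ has negative valuation. This set is negligible. Outside $S$, the coefficients of $f$ and all the $a_m$ and $x_m$ are integral.

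\section{The $abc$-Conjecture and divisors of multiplicity one}\label{section:abc}

We state the $abc$-Conjecture for $K$ in one variable. This form follows from the usual projective one \cite[\S3]{GNT}, applied to the relation $u+(1-u)=1$.

\begin{conj}\label{conj:abc}
For each $\epsilon>0$ there is a constant $C_{K,\epsilon}$ such that every $u\in K\setminus\{0,1\}$ satisfies
\[h(u)\le(1+\epsilon)\,N(\{\p: v_\p(u)\ne0\textup{ or }v_\p(1-u)\ne0\})+C_{K,\epsilon}.\]
\end{conj}

In the next proposition, the main example is $\theta=-\gamma$. Then $A=a_n$, and the condition $\theta\ne b$ says that $c\ne0$.

\begin{prop}\label{prop:abc}
Assume Conjecture \ref{conj:abc}. Let $\theta\in K$ be small, with $\theta\ne b$, and put $A=x_n-\theta$. Then
\[N(Y_1(A))\ge N(Y_{3+}(A))+\Bigl(1-\frac2d\Bigr)h_n-o(h_n).\]
\end{prop}

\begin{proof}
Put $x=x_{n-1}$, $t=\theta-b$ and $u=x^d/t$, so that $A=x^d-t$ and $1-u=-A/t$. Both $A$ and $u$ have height $h_n+o(h_n)$, so we may assume that they are nonzero. Outside a negligible set, $t$ is a unit and $x$ is integral, and there a prime counted in Conjecture \ref{conj:abc} must divide $x$ or $A$. As $N(Y(x))\le h_{n-1}=h_n/d+o(h_n)$ and $\epsilon$ is arbitrary, the conjecture gives
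\[N(Y(A))\ge\Bigl(1-\frac1d\Bigr)h_n-o(h_n).\]
On the other hand, comparing the contributions of each prime and using \eqref{eqn:divisors},
\[2N(Y(A))-N(Y_1(A))+N(Y_{3+}(A))\le\sum_{\p\in Y(A)}v_\p(A)N_\p\le h_n+o(h_n).\]
The proposition follows from these two inequalities.
\end{proof}

We turn to the divisors of $a_n$ that are not primitive, following the method of \cite[Proposition 5.1]{GNT}. If $0$ is periodic under $f$ with exact period $r<n$, let $E=Y(a_{n-r})$. Here $a_{n-r}\ne0$, because $\alpha$ is wandering. In all other cases let $E=\emptyset$.

\begin{prop}\label{prop:old}
The primes outside $E$ that divide $a_n$ but are not primitive divisors of $a_n$ form a negligible set.
\end{prop}

\begin{proof}
Let $\p\notin S$ be such a prime. It divides some $a_m\ne0$ with $1\le m<n$, and then
\[a_{m+j}\equiv f^j(0)\pmod\p\qquad(j\ge0).\]
If $f^{n-m}(0)=0$, then $0$ has an exact period $r$ dividing $n-m$, and taking $j=n-m-r$ gives $\p\in E$. Hence $f^{n-m}(0)\ne0$, and taking $j=n-m$ shows that $\p$ divides $f^{n-m}(0)$.

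Fix $J\ge1$. The numbers $f(0),\dots,f^J(0)$ are small, so the primes with $n-m\le J$ form a negligible set. By \eqref{eqn:divisors}, \eqref{eqn:iterate} and Lemma \ref{lem:small}(i), the sum of $N_\p$ over the remaining primes is at most
\[\sum_{1\le m<n-J}h(a_m)\le\sum_{1\le m<n-J}\bigl(d^{m-n}h_n+H+h(\gamma)+\log2\bigr)\le d^{-J}h_n+o(h_n).\]
Since $J$ is arbitrary, we are done.
\end{proof}

\section{Height uniformity in the quadratic case}\label{section:quadratic}

For $d\ge3$, Proposition \ref{prop:abc} shows that $Y_1(A)$ is not negligible. For $d=2$ we reach the same conclusion with the Height Uniformity Conjecture for $K$, taken in the form of \cite[Conjecture 5.4]{Looper}. Write $h(F)$ for the largest height of a coefficient of a polynomial $F$.

\begin{conj}\label{conj:htunif}
For each $D\ge5$ there are positive constants $C_1,C_2$, depending on $D$ and $K$, such that $h(x)\le C_1h(F)+C_2$ whenever $F\in K[X]$ has degree $D$ and no repeated roots, $x\in K$, and $F(x)$ is a square in $K$.
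\end{conj}

\begin{prop}\label{prop:quadratic}
Let $d=2$, and assume Conjectures \ref{conj:abc} and \ref{conj:htunif}. Let $\theta\in K$ be small and not periodic under $g$, with $\theta\ne b$. Then $Y_1(x_n-\theta)$ is not negligible.
\end{prop}

\begin{proof}
Write $g^4(X)-\theta=F(X)G(X)^2$, with $F,G\in K[X]$ monic and $F$ squarefree. By \eqref{eqn:iterate}, the roots of $F$ have height at most $H+h(\theta)$. Hence the coefficients of $F$ are small.

We claim that $\deg F\ge8$. Let $\Theta_j$ be the set of simple roots of $g^j(X)-\theta$ in $\overline K$. Each point of $\Theta_j$ other than $b$ has two preimages under $g$, and both lie in $\Theta_{j+1}$. Now $b\notin\Theta_0=\{\theta\}$, and $b$ lies in at most one $\Theta_j$, because $\theta$ is not periodic. So $\#\Theta_1=2$, and $\#\Theta_j$ doubles at each later step, with at most one exception at which it does not decrease. Thus $\deg F\ge\#\Theta_4\ge8$.

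Put $A=x_n-\theta$, and suppose that $Y_1(A)$ is negligible. Then $Y_{3+}(A)$ is negligible by Proposition \ref{prop:abc}. Also, $A$ is integral outside a negligible set. So the primes at which $A$ has odd valuation form a negligible set, and Lemma \ref{lem:square} provides $y\in K^*$ such that $s=Ay^2$ is small and nonzero. With $z=x_{n-4}$ we have $A=F(z)G(z)^2$, and therefore
\[sF(z)=\bigl(yF(z)G(z)\bigr)^2.\]
The polynomial $sF$ is squarefree, has small coefficients, and has degree between $8$ and $16$. Conjecture \ref{conj:htunif} now gives $h_{n-4}=o(h_n)$, which contradicts Lemma \ref{lem:small}(iii).
\end{proof}

\section{Bounding the Zigmondy sets}\label{section:main}

Theorem \ref{thm:main} will follow at once from a slightly sharper statement.

\begin{thm}\label{thm:sharp}
Assume Conjecture \ref{conj:abc} and, if $d=2$, Conjecture \ref{conj:htunif}. There is a constant $C=C(d,K)$ with the following property. Let $f\in P_d$ be different from $x^2+4x$, and if $d=3$ and $f(0)=0$, suppose that $\sqrt{-3}\in K$. If $\alpha\in K$ is wandering, $n\ge2$, and $f^n(\alpha)$ has no primitive prime divisor of multiplicity $1$, then
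\[d^n\le Cn(1+\nu(f)).\]
\end{thm}

\begin{proof}
If there is no such $C$, then there is a divergent sequence of triples $(f,\alpha,n)$ satisfying these hypotheses. By Proposition \ref{prop:old},
\begin{equation}\label{eqn:bad}
Y_1(a_n)\setminus E\quad\text{is negligible.}
\end{equation}
Put $\beta=-\gamma$, so that $a_m=x_m-\beta$ and $\beta\ne b$. The point $0$ has exact period $r$ under $f$ if and only if $\beta$ has exact period $r$ under $g$. After passing to a subsequence, all the triples fall into the same one of the following cases. The period $r$ may vary with the triple.

\smallskip
\textit{Case 1: $\beta$ is not periodic.} Then $E=\emptyset$. With $\theta=\beta$, \eqref{eqn:bad} contradicts Proposition \ref{prop:abc} if $d\ge3$, and Proposition \ref{prop:quadratic} if $d=2$.

\smallskip
\textit{Case 2: $\beta$ has exact period $r$, with $d\ge3$ and $(d,r)\ne(3,1)$.} Then $d^r\ge4$. Either $E$ is empty, or \eqref{eqn:divisors} and \eqref{eqn:iterate} give
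\[N(E)\le h(a_{n-r})\le d^{-r}h_n+H+h(\gamma)+\log2\le\tfrac14h_n+o(h_n).\]
But $N(Y_1(a_n))\ge\frac13h_n-o(h_n)$ by Proposition \ref{prop:abc}. This contradicts \eqref{eqn:bad}.

\smallskip
\textit{Case 3: $\beta$ has exact period $r$, with $d=2$ or $(d,r)=(3,1)$.} Here $K$ contains the $d$-th roots of unity, which lets us replace $\beta$ by a non-periodic preimage in $K$. Let $\beta_k$ be the point of the cycle of $\beta$ with $g^k(\beta_k)=\beta$. The points of this cycle lie in $\OK$, being roots of $g^r(X)-X$. They have height at most $H$ by \eqref{eqn:iterate}, so they are small. Note that $\beta_1^d=\beta-b\ne0$.

We choose $k$ with $1\le k\le\min\{2,r\}$, and a $d$-th root of unity $\zeta\ne1$, so that
\[\theta=\zeta\beta_k\notin\{0,b\}.\]
If $d=3$, then $k=1$ works for one of the two choices of $\zeta$. If $d=2$, then $k=1$ works unless $\beta_1=-b$. Suppose then that $d=2$ and $\beta_1=-b$, so that $b\ne0$. If $r=1$, then $\beta=-b=g(-b)=b^2+b$. This gives $b=\gamma=-2$ and $f(x)=x^2+4x$, which was excluded. So $r\ge2$, and $k=2$ works, because $\beta_2\ne\beta_1=-b$ and $\beta_2^2=\beta_1-b=-2b\ne0$.

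Pass to a subsequence on which $k$ is constant. The point $\theta\in\OK$ is small. It is not periodic, since $g(\theta)=g(\beta_k)$, $\theta\ne\beta_k$, and $g$ is injective on its periodic points. The triples $(f,\alpha,n-k)$ form a divergent sequence, with the same small numbers and negligible sets by Lemma \ref{lem:small}(iii). So Proposition \ref{prop:abc} (for $d=3$) or Proposition \ref{prop:quadratic} (for $d=2$) shows that $Y_1(x_{n-k}-\theta)$ is not negligible.

Now write
\[g^k(X)-\beta=(X-\theta)R(X),\qquad R\in\OK[X].\]
Then $R(\beta_k)=0$. The number $R(\theta)=(g^k)'(\theta)$ equals $d\theta^{d-1}$ if $k=1$ and $4\theta\beta_1$ if $k=2$, so it is small and nonzero. Let $\p\in Y_1(x_{n-k}-\theta)$ be a prime not dividing $R(\theta)$. Then
\[R(x_{n-k})\equiv R(\theta)\not\equiv0\pmod\p,\]
so $a_n=(x_{n-k}-\theta)R(x_{n-k})$ has valuation $1$ at $\p$. Moreover $\p\notin E$. Otherwise $x_{n-r}\equiv\beta$, whence $x_{n-k}\equiv g^{r-k}(\beta)=\beta_k$ and $R(x_{n-k})\equiv0$ modulo $\p$. We have shown that
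\[Y_1(x_{n-k}-\theta)\subseteq Y(R(\theta))\cup\bigl(Y_1(a_n)\setminus E\bigr).\]
The right-hand side is negligible by \eqref{eqn:bad}, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $n\ge2$ and that $f^n(\alpha)$ has no primitive prime divisor of multiplicity $1$ in $K$. Then it has none in a finite extension of $K$, since each valuation of the extension restricts to a positive integer multiple of some $v_\p$. The number $\nu(f)$ does not depend on the field. Apply Theorem \ref{thm:sharp} over $K(\sqrt{-3})$ if $d=3$ and $f(0)=0$, and over $K$ otherwise. Taking logarithms, we obtain
\[n\log d-\log n\le\log^+\nu(f)+\log(2C),\]
where $C$ depends only on $d$ and $K$. Since $1/D_1<\log d$, the left-hand side is at least $n/D_1-C'$ for some $C'=C'(d,D_1)$. Hence $n\le D_1\log^+\nu(f)+D_2$, with $D_2=\max\{1,D_1(C'+\log(2C))\}$.
\end{proof}

\begin{rmk}
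The examples in the proof of \cite[Theorem 6.3]{Looper} show that no $D_1<1/\log d$ is admissible. Take $g(x)=x^d+1$ and $n\ge2$, and put $\alpha=\gamma=-g^n(0)$ and $c=\gamma+1$. Then $\alpha$ is wandering, and $f^n(\alpha)=0$ has no primitive prime divisor, while $\nu(f)\le d^n$ by \eqref{eqn:step}.
\end{rmk}

\end{document}
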